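\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:\/}}{\hfill$\Box$\vskip 0.1in}
\newcommand{\Sm}{\#_{\mathrm{small}}}
\newcommand{\Ta}{\#_{\mathrm{tall}}}

\title{Tall/small scheduling and offline prefetching in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"urr and Hurand gave totally unimodular linear programs for scheduling $n$ tall and small unit jobs, and for serving $n$ page requests from a single disk with minimum stall time. They obtained algorithms of essentially cubic running time. Both programs have $\Theta(n^2)$ constraints, so any solver that reads them needs quadratic time. We solve them without listing their constraints. For tall/small scheduling we give a deterministic algorithm running in time $O(n\log^7 n)$, for any number of machines. We reduce prefetching to one min cost flow problem with $O(n\log n)$ arcs. Known flow algorithms then give expected time $n\log^{O(1)}n$ and deterministic time $n^{1+o(1)}$, for every fetch duration $F$. An elementary algorithm takes time $O(Fn\log n)$.
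\end{abstract}

\section{Introduction}

We revisit the two problems whose running times were improved by D\"urr and Hurand~\cite{DH}. In the \textsc{Tall/Small Jobs Problem}, $n$ unit jobs with release times and deadlines compete for $m$ machines, and each job needs either one machine or all of them. We ask for a feasible schedule. In \textsc{Offline Prefetching}, $n$ page requests, known in advance, are served from a cache of $k$ pages. A single disk replaces one page at a time. This takes $F$ time units, during which requests for the other cached pages can be served. We ask for fetches that minimize the time spent waiting for the disk.

D\"urr and Hurand first compute a \emph{skeleton}, which says when slots are reserved or fetches take place, and then fill it greedily with jobs or pages. Skeletons are the integer solutions of a system of difference constraints with $O(n)$ variables and $\Theta(n^2)$ inequalities, a constant number for each time interval. This gives time $O(n^3)$ for both problems, with an extra factor $\log n$ for prefetching when $F$ is not $O(n)$. We know of no faster algorithm designed for either problem. General graph algorithms have improved, however. Running near-linear algorithms for shortest paths~\cite{BNW,HJS,Li} and min cost flow~\cite{NL} on the same programs gives time $n^2\log^{O(1)}n$. No method that lists the constraints can have a smaller exponent.

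Our starting point is that the right hand sides of these constraints are determined by a family of only $O(n)$ intervals: they count the members of the family inside a time window. For prefetching the count enters linearly. A construction of Chang, Gawrychowski, Mozes and Weimann~\cite{CGMW} then lets us replace the quadratic system by a sparse one with auxiliary variables, which is still totally unimodular.

For scheduling the count is divided by $m$ and rounded, and this replacement no longer applies. Instead we run the shortest path method of Li~\cite{Li} on an implicit graph. The difficulty is that this method scales the weights, which amounts to using fractional potentials, and these do not commute with the rounding. We therefore use a different outer loop. It keeps all potentials integral, and it halves the number of vertices with violated constraints by one computation in a double cover of the graph.

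Altogether, tall/small scheduling takes deterministic time $O(n\log^7n)$ (Theorem~\ref{thm:tall}). Prefetching takes expected time $n\log^{O(1)}n$, and deterministic time $n^{1+o(1)}$ or $O(Fn\log n)$ (Theorem~\ref{thm:fetch}). The exponent of $n$ is optimal in each case. The expected time bound uses the recent preprint~\cite{NL} as a black box, and the other bounds do not depend on it.

We work on a word RAM in which each input number fits in a word. A \emph{potential} of a directed graph with integer weights $w$ is an integer vector $\pi$ such that $\pi_v\le\pi_u+w(u,v)$ for every arc $(u,v)$. The arc is \emph{tight} if equality holds. Paths are simple, while walks need not be.

\section{Counting intervals}

We begin with the tool that the two problems share. For a family $J$ of intervals, possibly with repetitions, let $\#_J(s,t)$ be the number of $[a,b]\in J$ with $s\le a$ and $b\le t$. This is $0$ when $s>t$. For all $s<s'$ and $t<t'$ we have
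\begin{equation}\label{eq:count}
 \#_J(s,t)+\#_J(s',t')\le \#_J(s,t')+\#_J(s',t),
\end{equation}
because the difference of the two sides counts the intervals with $s\le a<s'$ and $t<b\le t'$.

The next lemma is essentially the emulator for triangular unit-Monge matrices of~\cite{CGMW}. We prove it in the form that we need.

\begin{lemma}\label{lem:dag}
Let $J$ consist of $O(n)$ intervals with endpoints in $\{1,\dots,n\}$. In time $O(n\log n)$ one can build an acyclic graph $D_J$ of size $O(n\log n)$, with integer weights in $[0,|J|]$ and with special vertices $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$, such that the following holds. There is a path from $\alpha_t$ to $\beta_s$ if and only if $s\le t$. This path is unique and has weight $\#_J(s,t)$. Every vertex is reachable from some $\alpha_t$. Given $D_J$, any value $\#_J(s,t)$ can be computed in time $O(\log n)$.
\end{lemma}
\begin{proof}
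We describe the graph with its arcs reversed. Take a balanced binary tree with leaves $1,\dots,n$. For a node $\nu$, let $R_\nu$ be its set of leaves and $J_\nu$ the family of intervals whose right end is in $R_\nu$. Let $K_\nu$ consist of $R_\nu$ and the left ends of the intervals of $J_\nu$, so that $\max K_\nu=\max R_\nu$. Let $g_\nu(s)$ count the intervals of $J_\nu$ with left end at least $s$. For $s\le\max R_\nu$, let $\nu(s)$ be the least element of $K_\nu$ that is at least $s$.

Besides the $\alpha_t$, the vertices are the pairs $(\nu,q)$ with $q\in K_\nu$, and $\beta_s$ is $(\mathrm{root},s)$. For each child $\mu$ of $\nu$ with $q\le\max R_\mu$ there is an arc from $(\nu,q)$ to $(\mu,\mu(q))$. Its weight is $0$ if $\mu$ is the left child, and $g_{\mu'}(q)$ if $\mu$ has a left sibling $\mu'$. For a leaf $t$ there is an arc from $(t,q)$ to $\alpha_t$ of weight $g_t(q)$.

Since $K_\mu\subseteq K_\nu$ for a child $\mu$, the pairs reachable from $\beta_s$ are exactly the $(\nu,\nu(s))$ with $s\le\max R_\nu$. So $\alpha_t$ is reached if and only if $s\le t$, and only along the branch from the root to $t$. We have $g_\mu(\nu(s))=g_\mu(s)$ when $\mu$ is $\nu$ or a child of $\nu$. Hence the weight of this path is the sum of $g_\mu(s)$ over the leaf $t$ and the left siblings of the nodes of the branch. Their sets $R_\mu$ partition $\{1,\dots,t\}$, so the sum is $\#_J(s,t)$. Following the path takes time $O(\log n)$. Every pair $(\nu,q)$ reaches $\alpha_{\max R_\nu}$.

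The sets $K_\nu$ of one level have total size $O(n)$. They are obtained, together with the arcs and weights, by merging sorted lists.
\end{proof}

\section{Scheduling tall and small jobs}

Each of $n$ unit jobs has a window $[r_j,D_j]$ with integer ends $r_j<D_j$, and is either \emph{tall} or \emph{small}. Slot $t$ is the interval $[t,t+1)$, for an integer $t$. A schedule is feasible if it puts every job in a slot inside its window, so that each slot holds either a single tall job or at most $m$ small jobs. We may assume $m\le n$.

\subsection{Previous work}

Baptiste and Schieber~\cite{BS} proved that the problem is polynomial, using a linear program with $O(n^2)$ variables. They also observed that a horizon of $n$ slots is enough.

Here is a way to carry out that reduction in time $O(n\log n)$. Ignore the deadlines and run the jobs one at a time, never idling while a released job waits. Let $T$ be the set of the $n$ slots used. If the instance is feasible, take a feasible schedule with minimum sum of starting times. Suppose that it uses all of the slots $s,\dots,t$ but not slot $s-1$. No job in these slots can be moved to slot $s-1$, so at least $t-s+1$ jobs are released in $[s,t]$. This forces $t\in T$. We may therefore discard the slots outside $T$ and renumber the others. From now on all windows lie in $[1,n+1]$.

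Write $\Sm$ and $\Ta$ for the counting functions of the windows of the small and of the tall jobs. In the program of~\cite{DH}, the difference $x_t-x_s$ is the number of slots of $[s,t]$ that are reserved for tall jobs. The constraints are
\begin{equation}\label{eq:ts}
 \forall\, 1\le s<t\le n+1:\qquad
 \Ta(s,t)\ \le\ x_t-x_s\ \le\ \lfloor t-s-\Sm(s,t)/m\rfloor .
\end{equation}

\begin{lemma}[\cite{DH}]\label{lem:ts}
The instance is feasible if and only if (\ref{eq:ts}) has an integer solution. Such a solution yields a schedule in time $O(n\log n)$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, (\ref{eq:ts}) gives $x_{t+1}-x_t\in\{0,1\}$. Give slot $t$ one place for a tall job if this difference is $1$, and $m$ places for small jobs otherwise. As windows are intervals, Hall's condition needs to be checked only on intervals, where it is (\ref{eq:ts}). The earliest deadline rule finds the two matchings.
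\end{proof}

Let $G$ be the graph on $\{1,\dots,n+1\}$ that has, for all $s<t$, an arc $(s,t)$ of weight $\lfloor t-s-\Sm(s,t)/m\rfloor$ and an arc $(t,s)$ of weight $-\Ta(s,t)$. The integer solutions of (\ref{eq:ts}) are the potentials of $G$.

\subsection{Searching the graph without listing its arcs}

A \emph{bundle} consists of a set of tails, a set of heads, and a rational matrix $M$ defined on all tail--head pairs. The vertices have integer positions, distinct among the tails and distinct among the heads, and we compare vertices by position. We require that any entry of $M$ can be computed in time $O(\log n)$, and that
\begin{equation}\label{eq:monge}
 M(u,v)+M(u',v')\ \ge\ M(u,v')+M(u',v)\qquad\text{for tails $u<u'$ and heads $v<v'$.}
\end{equation}
The bundle stands for all arcs $(u,v)$ with $u<v$, and such an arc has weight $w(u,v)=\lfloor M(u,v)\rfloor$. A graph with $O(n)$ vertices is \emph{bundled} if its arcs form $O(1)$ bundles. Each bundle has its own positions.

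By (\ref{eq:count}) and Lemma~\ref{lem:dag}, the graph $G$ consists of two bundles, where the positions are negated for the backward arcs. A graph stays bundled when we take an induced subgraph, or when we reverse all arcs and negate the positions. It also stays bundled when we add $a(u)+a'(v)$ to the weight of every arc $(u,v)$, provided that $a$ and $a'$ are \emph{integer} vectors.

The following structure combines the envelope trees of Overmars and van Leeuwen~\cite{OvL} with the idea behind the Monge heaps of Fakcharoenphol and Rao~\cite{FR}.

\begin{lemma}\label{lem:ds}
Consider a bundled graph on a vertex set $X$. After $O(|X|\log^3n)$ preprocessing time, one can maintain a set of \emph{targets}, initially $X$, and a set of \emph{sources} $u$ with integer labels $\delta(u)$, initially empty, under the following operations. Each takes amortized time $O(\log^3n)$.
\begin{itemize}
\item Add a source, or remove all sources.
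\item Delete a target or, when there is no source, insert a target.
\item Report an arc $(u,v)$ from a source to a target that minimizes $\delta(u)+w(u,v)$, if there is one.
\end{itemize}
\end{lemma}
\begin{proof}
We treat each bundle separately. Since the labels are integers, it suffices to minimize $\delta(u)+M(u,v)$. Build a balanced binary tree whose leaves are the heads, in order.

We first show how to find the best target of a given tail in a given range of heads. For a node $\nu$ and any tail $u$, let $f_\nu(u)$ be the minimum of $M(u,v)$ over the targets $v$ below $\nu$. Suppose that both the left child $\mu$ and the right child $\mu'$ of $\nu$ have targets below them. Then
\[
 f_{\mu'}(u)-f_\mu(u)=\min_{v'}\max_{v}\,\bigl(M(u,v')-M(u,v)\bigr),
\]
where $v'$ and $v$ range over the targets below $\mu'$ and $\mu$. By (\ref{eq:monge}) this is nondecreasing in $u$. We store at $\nu$ the threshold from which it is nonnegative, and we record which children have targets. A descent from $\nu$ then finds $f_\nu(u)$ and a minimizer in time $O(\log n)$. A range of heads is covered by $O(\log n)$ nodes, so a range query takes time $O(\log^2n)$. A threshold is found by binary search over the tails in time $O(\log^2 n)$. When a target is inserted or deleted, we recompute the thresholds of its ancestors from the bottom up, in time $O(\log^3n)$.

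Now store each source $u$ at the $O(\log n)$ nodes that cover the range of heads $v>u$. At a node $\nu$ that has sources, the \emph{owner} of a head $v$ below $\nu$ is the source stored at $\nu$ that minimizes $\delta(u)+M(u,v)$, with ties going to the smallest. This does not depend on whether $v$ is a target. By (\ref{eq:monge}) the owner is a nonincreasing function of $v$, so each source owns a range of heads. We keep the nonempty ranges of $\nu$ in a search tree. For every range that contains a target, a global heap holds the best arc from the owner to a target in the range. The minimum of this heap is the arc to report.

When a source $u$ is added at $\nu$, the new owner of any given head is either $u$ or the old owner, and is found in time $O(\log n)$. The new owners are again monotone, so binary search finds the range of $u$ in time $O(\log^2n)$. At most one range is created and at most two are shortened, which requires three range queries. Ranges that disappear are charged to their creation, and so is the removal of all sources. When a target is deleted, we repeat one range query at each of its ancestors. Thus every operation takes amortized time $O(\log^3n)$.
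\end{proof}

We use the lemma in two ways. If the weights are nonnegative, it implements Dijkstra's algorithm, from one vertex or from arbitrary integer initial labels, in time $O(\log^3n)$ per scanned vertex: a scanned vertex stops being a target and becomes a source. A search can be interrupted and undone within the same bound. For arbitrary weights, we can relax all arcs once in time $O(|X|\log^3n)$. To do so we make every vertex a source, and repeatedly report the best arc and delete its head from the targets.

\subsection{Shortest paths when every cycle has slack}

The next two lemmas adapt the padded decomposition and the recursion of Li~\cite{Li}, which build on~\cite{BNW}. We give full proofs, because we need running times that depend on the number of vertices only.

Let $H$ be a bundled graph with $N\ge2$ vertices, and put $L=\lceil\log_2N\rceil$ and $\varepsilon=1/L$. Given nonnegative lengths, a set has \emph{diameter} at most $\Delta$ if each of its vertices reaches each other one by a walk in $H$ of length at most $\Delta$. To \emph{cut} a path into pieces means to delete some of its arcs.

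\begin{lemma}\label{lem:pad}
Suppose that the weights of $H$ are nonnegative, and call them lengths. Let $X$ be a nonempty set of vertices, let $\Delta>0$, and put $\rho=\Delta/(4L^2+4)$. In time $O(|X|\log^3n)$ one can find at most four sets $X_i\subseteq X$ such that
\begin{enumerate}
\item each $X_i$ has size at most $\frac78|X|$ or diameter at most $\Delta/2$;
\item $\sum_i|X_i|\le(1+2\varepsilon)|X|$;
\item every path of $H[X]$ of length at most $\rho$ can be cut into at most five pieces, each contained in some $X_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $U=X$ and $Y=\emptyset$. We will always have $X\setminus U\subseteq Y$. While $|Y|\le|X|/4$, pick $v\in U$ and do the following.

Let $B(r)$ be the set of vertices at distance at most $r$ from $v$ in $H[U]$. Take the least $i\ge0$ with $|B((i+1)\rho)|\le(1+\varepsilon)|B(i\rho)|$. Call $K^+=B(i\rho)$ the \emph{core} and $B^+=B((i+1)\rho)$ the \emph{hull}. Since $(1+\varepsilon)^i\le N$ and $(1+\varepsilon)^L\ge2$, we have $i\le L^2$. Define $K^-$ and $B^-$ in the same way from the distances to $v$. If the smaller hull has at most $|X|/2$ vertices, add it to $Y$ and remove its core from $U$. Otherwise stop early and return
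\[
 Y,\qquad U\setminus K^+,\qquad B^+\setminus K^-,\qquad B^+\cap B^-.
\]
If the loop ends normally, return $Y$ and $U$.

\emph{Sizes.} At all times $|Y|\le\frac34|X|$ and $|Y|\le(1+\varepsilon)|X\setminus U|$. After a normal end we have $|X\setminus U|\ge|Y|/2>|X|/8$, which gives properties 1 and 2. After an early stop both cores have more than $|X|/4$ vertices, so the second and third sets have at most $\frac34|X|$. The fourth has diameter at most $2(L^2+1)\rho=\Delta/2$, by going through $v$. The sizes of these three sets sum to at most $|U|+|B^+\setminus K^+|+|B^-\setminus K^-|\le(1+2\varepsilon)|U|$. Properties 1 and 2 follow again.

\emph{Paths.} Consider a path of length at most $\rho$. During the loop we keep it cut into a prefix in $Y$, a middle part in $U$, and a suffix in $Y$, any of which may be empty. Initially the middle part is the whole path. If a core $K^+$ that is being removed meets the middle part, then the middle part lies in $B^+$ from its first vertex in $K^+$ onwards. We move this portion to the suffix. A core $K^-$ is treated symmetrically. This proves property 3 after a normal end.

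After an early stop, cut the middle part before its first vertex in $K^+$, if any. The first portion lies in $U\setminus K^+$ and the rest lies in $B^+$. The rest, up to its last vertex in $K^-$, lies in $B^+\cap B^-$, and what follows lies in $B^+\setminus K^-$.

\emph{Time.} We keep one structure of Lemma~\ref{lem:ds} for each direction, with target set $U$. The two searches from $v$ scan vertices alternately until one has completed its hull, which is then a smaller one. Every index $i$ that fails the test accounts for a new vertex. So the searches, and undoing them, cost $O(\log^3n)$ per vertex of the smaller hull. We charge this to the removed core, which has at least half that size. An early stop happens at most once, and we then finish both searches.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $H$ have weights $c$, and let some of its vertices be marked. For a walk $P$, let $b(P)$ be the number of its arcs that have a marked tail, counted with multiplicity. Suppose that
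\begin{itemize}
\item arcs with a marked tail have weight at least $-1$, and all other arcs have weight at least $0$;
\item every closed walk $C$ satisfies $c(C)\ge b(C)$.
\end{itemize}
Then in time $O(n\log^6n)$ one can compute, for every vertex $v$, the minimum weight $\phi(v)$ of a walk ending at $v$, where the empty walk is allowed.
\end{lemma}
\begin{proof}
Define lengths by $\lambda=c+b$. They are nonnegative, and $H$ is bundled with these lengths too. Call a pair $(X,\Delta)$ \emph{valid} if every path $P$ of $H[X]$ with $c(P)\le0$ has $b(P)\le\Delta$. Such a path also has $\lambda(P)\le\Delta$.

The whole vertex set is valid with $\Delta=N$, and validity passes to subsets. Moreover $(X,\Delta)$ is valid whenever $X$ has diameter at most $\Delta$. Indeed we can then close $P$ by a walk $Q$ with $\lambda(Q)\le\Delta$, and obtain
\[
 b(P)\le b(PQ)\le c(P)+c(Q)\le\lambda(Q)\le\Delta .
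\]

For a valid pair we compute recursively the function $\phi_X$, defined like $\phi$ but in $H[X]$. It is a potential of $H[X]$. If $|X|=1$ or $\Delta<1$, then $H[X]$ has no negative arc and $\phi_X=0$. Otherwise we apply Lemma~\ref{lem:pad} with the lengths $\lambda$ and discard empty sets. We recurse on $(X_i,\Delta)$ if $|X_i|\le\frac78|X|$, and on $(X_i,\Delta/2)$ if not. All these pairs are valid. Then we set $\delta=0$ on $X$ and repeat the following round $5(4L^2+5)$ times.
\begin{quote}
For each $i$, lower $\delta(v)$ for all $v\in X_i$ to the minimum over $u\in X_i$ of $\delta(u)$ plus the $c$-distance from $u$ to $v$ in $H[X_i]$. Then relax all arcs of $H[X]$ once.
\end{quote}
The step for $X_i$ is one run of Dijkstra's algorithm, with the nonnegative weights $c(u,v)+\phi_{X_i}(u)-\phi_{X_i}(v)$ and the initial labels $\delta-\phi_{X_i}$. As $\phi_{X_i}$ is integral, Lemma~\ref{lem:ds} applies.

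Every label $\delta(v)$ is the weight of a walk of $H[X]$ ending at $v$, so $\delta\ge\phi_X$. There is no negative cycle, so $\phi_X(v)$ is attained by a path $P$. It has $c(P)\le0$, and hence $\lambda(P)\le\Delta$. Repeatedly cut off the longest prefix of $P$ of length at most $\rho$. Together with the next arc such a prefix is longer than $\rho$, so we get at most $\Delta/\rho+1=4L^2+5$ parts. By property 3, $P$ can be cut into at most $5(4L^2+5)$ pieces, each inside some $X_i$. Every round carries the labels across one more piece and the arc that follows it. So in the end $\delta=\phi_X$.

A call costs $O(|X|\log^5n)$ apart from its recursive calls. The depth is $O(L)$, since each call shrinks $|X|$ or $\Delta$ by a constant factor. By property 2, the sets of one level have total size at most $(1+2/L)^{O(L)}N=O(n)$. The bound follows.
\end{proof}

\subsection{Repairing a rounded solution}

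We return to the graph $G$ and its weights $w$. Write $[u\in S]$ for $1$ if $u\in S$ and for $0$ otherwise. A set $S$ of vertices is a \emph{defect set} of an integer vector $x$ if
\[
 x_v\le x_u+w(u,v)+[u\in S]\qquad\text{for every arc $(u,v)$ of $G$.}
\]
A vector with an empty defect set is a potential. Counting vertices with constraints violated by one unit goes back to Goldberg~\cite{Gol}. The next lemma removes half of these vertices at once, without leaving the integers.

\begin{lemma}\label{lem:half}
Suppose that $G$ has no negative cycle. Given $x$ with a defect set $S$, one can find in time $O(n\log^6n)$ an integer vector with a defect set of size at most $|S|/2$.
\end{lemma}
\begin{proof}
Put $\bar w(u,v)=w(u,v)+x_u-x_v$, so that $\bar w(u,v)\ge-[u\in S]$. We build a graph $H$ with two copies $v^0,v^1$ of every vertex $v$. We call the superscript the \emph{sheet}. Each arc $(u,v)$ of $G$ gives two arcs:
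\[
\begin{array}{lll}
 \text{if }u\notin S: & (u^0,v^0)\text{ of weight }\bar w(u,v), & (u^1,v^1)\text{ of weight }\bar w(u,v);\\[2pt]
 \text{if }u\in S: & (u^0,v^1)\text{ of weight }\bar w(u,v), & (u^1,v^0)\text{ of weight }\bar w(u,v)+1.
\end{array}
\]
Each bundle of $G$ gives four bundles, so $H$ is bundled. Mark the vertices $u^0$ with $u\in S$. The first hypothesis of Lemma~\ref{lem:slack} holds. A closed walk $C$ moves $b(C)$ times from sheet $0$ to sheet $1$, and equally often back. So its weight is $b(C)$ plus the weight of its projection, a closed walk of $G$. This gives the second hypothesis, and we can compute $\phi$.

Exchanging the sheets is a bijection from the walks ending at $u^0$ to the walks ending at $u^1$. On a walk ending in sheet $0$, the number of moves from $1$ to $0$ minus the number of moves from $0$ to $1$ is $0$ or $1$. The exchange lowers the weight by exactly this difference. Therefore
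\[
 g(u):=\phi(u^0)-\phi(u^1)\in\{0,1\}.
\]

Define two vectors by $x^i_v=x_v+\phi(v^i)$, for $i=0,1$. As $\phi$ is a potential of $H$, both satisfy the constraint of every arc $(u,v)$ with $u\notin S$. For $u\in S$ we have
\begin{align*}
 \phi(v^1)&\le\phi(u^0)+\bar w(u,v)=\phi(u^1)+\bar w(u,v)+g(u),\\
 \phi(v^0)&\le\phi(u^1)+\bar w(u,v)+1=\phi(u^0)+\bar w(u,v)+1-g(u).
\end{align*}
So $\{u\in S:g(u)=i\}$ is a defect set of $x^i$. These two sets partition $S$, and we return the smaller one with its vector.
\end{proof}

\begin{theorem}\label{thm:tall}
For any number of machines, a deterministic algorithm finds a feasible schedule of $n$ tall and small jobs, or decides that there is none, in time $O(n\log^7n)$.
\end{theorem}
\begin{proof}
Assume first that the instance is feasible, so that $G$ has no negative cycle. Consider a single machine with preemption, on which tall jobs take time $1$ and small jobs take time $1/m$, with the same windows. This instance is feasible too. The earliest deadline rule finds a feasible schedule for it~\cite{Horn}, in time $O(n\log n)$ with a heap. Let $p_t$ be the time it spends on tall jobs before $t$. For $s<t$ we have
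\[
 \Ta(s,t)\le p_t-p_s\le t-s-\Sm(s,t)/m .
\]
Thus $p_v-p_u\le M(u,v)$ for every arc of $G$, where $M(u,v)$ is its weight before rounding. The vector $x=\lfloor p\rfloor$ satisfies $x_v-x_u<M(u,v)+1$, and hence $x_v-x_u\le w(u,v)+1$. So the set of all vertices is a defect set of $x$. After $O(\log n)$ applications of Lemma~\ref{lem:half} the defect set is empty, and Lemma~\ref{lem:ts} gives a schedule.

On an arbitrary instance we run the same algorithm and check its output. We answer ``infeasible'' if a step fails, if the time bound for feasible instances is exceeded, or if the output is not a feasible schedule.
\end{proof}

The objective studied in~\cite{BS} is the maximum tardiness. Here the $D_j$ are due dates, and one minimizes the largest amount by which a job misses its due date.

\begin{corollary}
The maximum tardiness of $n$ tall and small jobs can be minimized in deterministic time $O(n\log^8n)$.
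\end{corollary}
\begin{proof}
The optimum is at least $\tau=\max\{0,\max_j(r_j+1-D_j)\}$. Running the jobs one at a time without needless idling completes each job $j$ by time $r_j+n$, so the optimum is less than $\tau+n$. Binary search needs $O(\log n)$ feasibility tests.
\end{proof}

\section{Prefetching}

A fetch blocks one cache position while it runs. Starting it early hides more of its duration, but may evict a page that is needed soon. We use the formalization of~\cite{DH}, except that we allow an arbitrary initial cache.

\paragraph{The \textsc{Offline Prefetching} problem}
We are given requests $\sigma_1,\dots,\sigma_n$, an initial cache $C_0$ of $k\ge1$ pages, and an integer $F\ge1$. A solution is a sequence of fetches with times
\[
 1\le s_1\le e_1\le s_2\le e_2\le\dots\le s_q\le e_q\le n,\qquad e_j\le s_j+F .
\]
Fetch $j$ evicts a cached page just before request $s_j$ and loads an uncached page just before request $e_j$. Events with the same time happen in the order displayed. Every page must be in the cache when it is requested. We minimize the stall time $\sum_j\bigl(F-(e_j-s_j)\bigr)$. We assume $k\le n$, so that the input has size $O(n)$.

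\subsection{Previous work}

The model is due to Cao, Felten, Karlin and Li~\cite{CFKL}. Albers, Garg and Leonardi~\cite{AGL} gave the first exact polynomial algorithm, by linear programming, and Albers and Witt~\cite{AW} gave one based on multicommodity flows.

The program of D\"urr and Hurand has variables $O_t$ and $I_t$, which count the evictions and the loads made before request $t$ is served. To account for the initial cache we add one variable, written both $O_0$ and $I_0$. Let $d(s,t)=|\{\sigma_s,\dots,\sigma_t\}|$ for $s\ge1$, and let $d(0,t)=|C_0\cup\{\sigma_1,\dots,\sigma_t\}|$.

\begin{quote}
minimize $F(O_n-O_0)-\sum_{t=1}^{n-1}(O_t-I_t)$\\
subject to, for all $1\le t\le n$,
\begin{gather}
 O_{t-1}\le O_t,\qquad I_{t-1}\le I_t,\label{eq:mono}\\
 I_t\le O_t\le I_t+1,\label{eq:one}\\
 O_t\le I_{\min\{t+F,n\}},\label{eq:len}\\
 I_t-O_s\ge d(s,t)-k\qquad\text{for all }0\le s\le t.\label{eq:serve}
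\end{gather}
\end{quote}

Only differences of variables occur, so a solution can be shifted to have $O_0=0$. The next lemma is proved in~\cite{DH} when $C_0$ consists of the first $k$ distinct pages requested. We follow their argument.

\begin{lemma}\label{lem:fetch}
The minimum stall time equals the integer optimum of this program. An optimal integer solution yields an optimal sequence of fetches in time $O(n\log n)$.
\end{lemma}
\begin{proof}
The counts of any valid sequence satisfy (\ref{eq:mono})--(\ref{eq:len}). The difference $O_t-I_t$ counts the $j$ with $s_j\le t<e_j$, so the objective equals the stall time. When request $s$ is served, or initially if $s=0$, the cache has $k-O_s+I_s$ pages. Another $I_t-I_s$ pages are loaded before request $t$. This gives (\ref{eq:serve}).

Conversely, take an integer solution with $O_0=0$. By (\ref{eq:one}) and (\ref{eq:len}) we have $O_n=I_n$, and we call this number $q$. For $1\le j\le q$ let $s_j$ be the first time with $O_{s_j}\ge j$, and $e_j$ the first time with $I_{e_j}\ge j$. Constraints (\ref{eq:mono})--(\ref{eq:len}) give the required inequalities between these times. We always evict the cached page whose next request is latest, where a page that is never requested again counts as latest. We always load the uncached page whose next request is earliest. If no uncached page is requested again, we reload the page just evicted.

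At any moment let $C$ be the cache, $s$ the index of the next request, and $a(t)$ the number of loads still to come before request $t$. We claim that
\[
 |\{\sigma_s,\dots,\sigma_t\}\setminus C|\le a(t)\qquad\text{for all }t\ge s.
\]
Initially this is (\ref{eq:serve}) for the pairs $(0,t)$. There are three kinds of events.
\begin{itemize}
\item When request $s$ is served we have $a(s)=0$. So $\sigma_s\in C$, and the claim persists.
\item A load lowers $a(t)$ by one and leaves it nonnegative. By the choice of the page, it also lowers the left hand side by one, unless that side is already $0$.
\item The $j$-th eviction affects the inequality for $t$ only if the evicted page is among $\sigma_s,\dots,\sigma_t$. By the choice of this page, all $k$ cached pages are then among them. Since $O_s\ge j$, the new left hand side is
\[
 d(s,t)-k+1\le I_t-O_s+1\le I_t-(j-1)=a(t).
\]
\end{itemize}
So every request is served.

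Fetching on demand costs at most $Fn$, while $q$ fetches cost at least $Fq-n$. Hence an optimal solution has $q\le2n$. With two priority queues, each of the $O(n)$ events takes time $O(\log n)$.
\end{proof}

For $F\ge n$ the constraints do not depend on $F$, and the sum in the objective lies between $0$ and $n-1$. The optimal integer solutions are therefore the same for all $F\ge n$, and we assume $F\le n$ from now on.

\subsection{Shrinking the linear program}

We build a graph $G'$ whose vertices include the variables. Each of the $O(n)$ constraints (\ref{eq:mono})--(\ref{eq:len}), and each constraint (\ref{eq:serve}) with $s=0$, has the form $\pi_v\le\pi_u+w$. It becomes an arc $(u,v)$ of weight $w$.

For the remaining constraints, let $J$ be the family of intervals $[i,j]$ such that $i<j$ are successive requests for the same page. There are fewer than $n$ of them. A page that is requested $r\ge1$ times in $[s,t]$ contributes $r-1$ to $\#_J(s,t)$. Hence $d(s,t)=t-s+1-\#_J(s,t)$ for $1\le s\le t$, and (\ref{eq:serve}) reads
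\begin{equation}\label{eq:path}
 O_s\le I_t+(k-1-t)+\#_J(s,t)+s .
\end{equation}
We add to $G'$ the graph $D_J$ of Lemma~\ref{lem:dag}, an arc $(I_t,\alpha_t)$ of weight $k-1-t$ for each $t\ge1$, and an arc $(\beta_s,O_s)$ of weight $s$ for each $s\ge1$. The graph $G'$ has size $O(n\log n)$, is built in time $O(n\log n)$, and has weights of absolute value $O(n)$.

\begin{lemma}\label{lem:ext}
The feasible integer solutions of the program are exactly the restrictions of the potentials of $G'$.
\end{lemma}
\begin{proof}
Given a potential, summing its inequalities along the path $I_t,\alpha_t,\dots,\beta_s,O_s$ gives (\ref{eq:path}). Conversely, take a feasible integer solution. For a vertex $z$ of $D_J$, let $\pi_z$ be the minimum over $t$ of $I_t+k-1-t$ plus the distance from $\alpha_t$ to $z$ in $D_J$. This is finite by Lemma~\ref{lem:dag}. The inequalities of all arcs with their head in $D_J$ hold by construction. Those of the arcs $(\beta_s,O_s)$ hold by (\ref{eq:path}).
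\end{proof}

We use the following results. Consider a connected directed graph with $E$ arcs, whose costs, capacities and demands are integers bounded by a polynomial in $E$.
\begin{itemize}
\item An exact min cost flow can be computed deterministically in time $E^{1+o(1)}$~\cite{vdB}. The first such bound, which is randomized, is due to~\cite{CKLPPS}.
\item An exact min cost flow can be computed in expected time $E\log^{O(1)}E$~\cite[Theorem~2.1]{NL}.
\item If there is no negative cycle, the distances from one vertex can be computed deterministically in time $O(E\log^5E)$~\cite[Theorem~1]{Li}.
\end{itemize}

\begin{theorem}\label{thm:fetch}
For any fetch duration and any initial cache, offline prefetching can be solved
\begin{enumerate}
\item in expected time $n\log^{O(1)}n$;
\item deterministically in time $n^{1+o(1)}$;
\item deterministically in time $O(Fn\log n)$, by at most $F$ runs of Dijkstra's algorithm.
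\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:fetch} and~\ref{lem:ext}, we need a potential of $G'$ that minimizes the objective. Consider the uncapacitated flow problem on $G'$ with the weights as costs. Put supply $F$ at $O_n$ and demand $F$ at $O_0$. For $1\le t<n$, put supply $1$ at $I_t$ and demand $1$ at $O_t$. The arcs $(I_t,O_t)$ and the path $O_n,O_{n-1},\dots,O_0$ show that a feasible flow exists. For every feasible flow $f$ and every potential $\pi$,
\[
 \sum_{(u,v)}w(u,v)f(u,v)\ \ge\ \sum_{(u,v)}(\pi_v-\pi_u)f(u,v),
\]
and the right hand side is minus the objective value of $\pi$. So $\pi$ is optimal if every arc used by some feasible flow is tight.

The graph $G'$ has a potential, so it has no negative cycle, and some optimal flow is acyclic. As the total supply is at most $2n$, giving every arc capacity $2n$ does not change the minimum cost. We compute an optimal flow by~\cite{NL} for the first claim and by~\cite{vdB} for the second. Then we add to $G'$ the reverse of every arc that carries flow, with the opposite weight. The flow is optimal also without capacities, so this creates no negative cycle. Join a new root to all vertices by arcs of weight $0$ and compute the distances from it by~\cite{Li}. They form a potential of $G'$ for which all arcs carrying flow are tight. This proves the first two claims.

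For the third claim, if $k=1$ then (\ref{eq:serve}) with $s=t$ forces $O_t=I_t$, and fetching on demand is optimal. So let $k\ge2$. The values
\[
 O_0=0,\qquad I_t=t,\qquad O_t=\min\{t+1,n\}\qquad(1\le t\le n)
\]
are feasible, because $d(0,t)\le k+t$ and $d(s,t)\le t-s+1$ for $s\ge1$. Extend them to a potential $\pi$ as in Lemma~\ref{lem:ext}, by one pass over the acyclic graph $D_J$. The arcs $(I_t,O_t)$ of weight $1$ are tight for $1\le t<n$, and we send one unit along each. It remains to send $F$ units from $O_n$ to $O_0$.

We do this by successive shortest paths~\cite[Chapter~9]{AMO}. In each step we run Dijkstra's algorithm from $O_n$ in the residual graph with reduced costs, until it reaches $O_0$, at some distance $\theta$. We raise each $\pi_v$ by the minimum of $\theta$ and the distance of $v$, and we augment along the path found. This keeps $\pi$ a potential of the residual graph, so after at most $F$ steps $\pi$ is optimal. The path $O_n,\dots,O_0$ has weight $0$ and is always available. So $\theta$ is at most the current value of $O_n-O_0$, which starts at $n$ and never increases. Hence $n+1$ buckets can serve as the priority queue, and a step takes time linear in the size of $G'$, that is, $O(n\log n)$.
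\end{proof}

\section{Conclusion}

Both problems can be solved within polylogarithmic factors of the time needed to read their input. We have not reached time $O(n\log n)$, except for prefetching with constant $F$. For scheduling, three logarithmic factors come from the search structure, three from the recursion, and one from the repair. For prefetching with large $F$, our near-linear bound is randomized and rests on a general min cost flow algorithm. A direct combinatorial algorithm of the same speed would be of interest.

\end{document}
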